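\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\bb}{{\bf b}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{A}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Sobolev regularity for the Isaacs equation\\ through a volume count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Pimentel's $W^{2,p}$-estimate for Isaacs equations that are close to a Bellman equation. The $W^{2,\delta}$-estimate, on which the known arguments rest, is replaced by the Harnack inequality and an elementary count of vertices of paraboloids. One Vitali covering then bounds the gradient and the Hessian together. No dyadic decomposition, separate gradient estimate or pointwise second derivative of the solution is needed.
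\end{abstract}

\section{Introduction}\label{sec_intro}

This paper concerns viscosity solutions of the Isaacs equation
\begin{equation}\label{eq_isaacs}
\sup_{\alpha\in\mathcal A}\inf_{\beta\in\mathcal B}\left[-\tr\left(A_{\alpha,\beta}(x)D^2u\right)-\bb_{\alpha,\beta}(x)\cdot Du\right]=f\quad\mbox{in }B_1\subset\mathbb R^d.
\end{equation}
Here $d\ge2$, the sets $\mathcal A$ and $\mathcal B$ are countable, the coefficients are bounded and measurable, and the matrices $A_{\alpha,\beta}$ are uniformly elliptic.

Such equations describe the value of zero-sum stochastic differential games. The operator is neither convex nor concave, and solutions may have unbounded second derivatives \cite{NV}. One therefore looks for estimates near an equation whose solutions are known to be regular.

This strategy is due to Caffarelli \cite{Caf}; see also \cite[Chapter 7]{CC}. He assumes $\mathcal C^{1,1}$-estimates for the model equation, a condition that Li and Zhang \cite{LZ} weaken to $W^{2,q}$-estimates. Both proofs start from the $W^{2,\delta}$-estimate of Lin \cite{Lin}, which is obtained by iterating a Calder\'on--Zygmund decomposition. A second such iteration raises the exponent from $\delta$ to $p$. Krylov's approach through sharp functions \cite{Kr} also uses Lin's estimate.

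Mooney \cite{Mo} proves the $W^{2,\delta}$-estimate, with no source term or drift, without a covering argument. His proof uses convex envelopes, inf-convolutions, Alexandrov's theorem and the area formula.

Pimentel \cite{P} takes as a model for \eqref{eq_isaacs} the Bellman equation
\begin{equation}\label{eq_bellman}
\inf_{\beta\in\mathcal B}\left[-\tr\left(\overline A_\beta(x)D^2h\right)\right]=0.
\end{equation}
We reprove his principal result, \cite[Theorem 1.1]{P}, in the following form.

\begin{teo}[Sobolev estimates]\label{teo_main}
Let $d<p<q<\infty$ and $f\in L^p(B_1)$. There is $\epsilon=\epsilon(d,\lambda,\Lambda,p,q,K)>0$ such that, under Assumptions A\ref{a_ell}--A\ref{a_drift} of Section \ref{sec_assump}, every viscosity solution $u\in\mathcal C(B_1)$ of \eqref{eq_isaacs} belongs to $W^{2,p}_{loc}(B_1)$ and satisfies
\[
\|u\|_{W^{2,p}(B_{1/2})}\le C\left(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}\right).
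\]
The constant $C$ depends only on $d,\lambda,\Lambda,p,q,K$ and the bound $L$ for the drift.
\end{teo}

The statement in \cite{P} also requires $f$ to be small, and has the additional term $\sup_{\alpha,\beta}\|\bb_{\alpha,\beta}\|_{L^\infty}$ on the right. It therefore follows from Theorem \ref{teo_main}; for the role of $L$, see Remark \ref{rem_L}. The proof in \cite{P} first runs Caffarelli's argument without the drift. It then obtains gradient estimates from a second approximation lemma and the method of \'Swi\c ech \cite{Sw}. Finally, it moves the drift to the right-hand side, using the twice differentiability of viscosity solutions almost everywhere.

We keep Caffarelli's splitting of a rescaled solution into a solution $h$ of the model equation and a small remainder $w$. Two observations shorten the rest.

First, no $W^{2,\delta}$-estimate is needed for $w$. It suffices that paraboloids of a fixed opening touch $w$ from below on most of the ball, and this can be seen by counting. Suppose a small cube contains a contact point of opening $s\le t$. By the Harnack inequality, the paraboloids of opening $t$ that touch in this cube have their vertices in a cube larger only by a factor $1+C\sqrt{s/t}$, up to an error due to the source term. Nearly every point of the ball is a vertex. We add the volumes and choose $s$ and $t$ by the pigeonhole principle. The argument never differentiates $w$, so it applies directly to viscosity solutions with a drift and an unbounded source.

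Second, we measure $u$ by its distance to affine functions, plus the slope of those functions. This quantity is local and controls the drift under rescaling. Thus functions need not be extended outside a ball, and the last two stages of the proof in \cite{P} disappear.

Several ingredients are borrowed. Sliding paraboloids are used by Cabr\'e \cite{Cab} and Savin \cite{Sav}, and De Silva and Savin \cite{DS} count contact points on a grid. The Harnack inequality is applied at contact points in \cite{LZ}. Trudinger \cite{Tr}, following Nadirashvili, derives second-order information from the size of contact sets, and Mooney \cite{Mo} bounds the non-contact set by the difference of two contact sets. Our maximal function is a variant of Calder\'on's \cite{Cal,DVS}. The level-set inequality is of the kind found in \cite{CP,Sh}, with stopping radii as in \cite{AM}. What we have not found elsewhere is the count with leading constant one and its use in place of Lin's estimate.

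Section \ref{sec_prelim} lists the tools and the assumptions, and Section \ref{sec_sobolev} contains the proof. The two theorems of \cite{P} on H\"older-type spaces are separate results and are not reproved here; see, however, Remark \ref{rem_eps}.

\section{Preliminaries and assumptions}\label{sec_prelim}

\subsection{Basic notions}\label{sec_notions}

Matrices are symmetric, and $|M|$ is the Frobenius norm. A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda,p,q,K$. Unless stated otherwise, $C$ denotes a universal constant. For $g\ge0$, extended by zero outside its domain, and a ball $B$, we write
\[
[g]_B:=\left(\frac1{|B|}\int_Bg^d\right)^{1/d},\qquad g^*(x):=\sup_{r>0}\,[g]_{B_r(x)}.
\]
Since $p>d$, the Hardy--Littlewood maximal theorem gives
\begin{equation}\label{eq_HL}
|\{g^*>1\}|\le C\|g\|_{L^d}^d,\qquad\|g^*\|_{L^p}\le C\|g\|_{L^p}.
\end{equation}

Viscosity solutions are understood as in \cite{CCKS}. Let $H$ be nondecreasing in the Hessian. A continuous function $v$ satisfies $H(D^2v,Dv,x)\ge0$ if
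\[
\operatorname*{ess\,lim\,sup}_{x\to x_0}H(D^2\varphi(x),D\varphi(x),x)\ge0
\]
whenever $\varphi\in W^{2,d}_{loc}$ and $v-\varphi$ has a local maximum at $x_0$. The reverse inequality is defined with minima and the lower limit. This applies to \eqref{eq_isaacs} and \eqref{eq_bellman} after multiplication by $-1$. For these equations one obtains the same solutions with test functions in $W^{2,p}_{loc}$ \cite{CKSS}, or in $\mathcal C^2$ when the operator and $f$ are continuous \cite[Proposition 2.9]{CCKS}.

\begin{Definition}[The class $S(g)$]
Let $\mathcal M^+(M)$ and $\mathcal M^-(M)$ be the supremum and the infimum of $\tr(AM)$ over $\frac\lambda2\Id\le A\le2\Lambda\Id$. For $0\le g\in L^d$, we write $w\in S(g)$ if, in the viscosity sense,
\[
\mathcal M^+(D^2w)+|Dw|\ge-g\qquad\mbox{and}\qquad\mathcal M^-(D^2w)-|Dw|\le g.
\]
\end{Definition}

We quote three facts from the basic theory of viscosity solutions.

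\begin{itemize}
\item[(T1)] \emph{Maximum principle} \cite[Proposition 3.3]{CCKS}. If $R\le5$, $w\in\mathcal C(\overline B_R)$ and $w\in S(g)$ in $B_R$, then
\[
\|w\|_{L^\infty(B_R)}\le\|w\|_{L^\infty(\partial B_R)}+C\|g\|_{L^d(B_R)}.
\]
\item[(T2)] \emph{Krylov--Safonov Harnack inequality} (\cite[Chapter 4]{CC}; in this setting, \cite{KS1,KS2}). If $r\le1$ and $0\le w\in S(g)$ in $B_{2r}(x)$, then
\[
\sup_{B_r(x)}w\le C\left(w(x)+r^2[g]_{B_{2r}(x)}\right).
\]
As a consequence, there is a universal $\gamma\in(0,1)$ such that every $w\in S(g)$ in $B_5$ satisfies $\|w\|_{\mathcal C^\gamma(B_{9/2})}\le C(\|w\|_{L^\infty(B_5)}+[g]_{B_5})$.
\item[(T3)] \emph{Existence} \cite{CKLS}. If the $\overline A_\beta$ are measurable and uniformly elliptic in a ball $B$, then \eqref{eq_bellman} has a viscosity solution $h\in\mathcal C(\overline B)$ with any prescribed continuous boundary values. Moreover, a function in $W^{2,d}_{loc}$ is a viscosity solution if and only if it solves the equation almost everywhere \cite{CCKS}.
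\end{itemize}

\begin{Definition}[Affine excess]
For $v\in\mathcal C(\overline B_3)$, $x\in\overline B_1$ and $0<r\le2$, set
\[
E_v(x,r):=\min_{\ell\text{ affine}}\left\{r^{-2}\|v-\ell\|_{L^\infty(B_r(x))}+|D\ell|\right\},\qquad
\cN v(x):=\sup_{0<r\le1}E_v(x,r).
\]
\end{Definition}

Both quantities are subadditive in $v$. Since $E_v(\cdot,r)$ is continuous, $\cN v$ is measurable. The definition also gives
\begin{equation}\label{eq_double}
E_v(x,r)\le4E_v(z,2r)\qquad\mbox{if }|x-z|\le r\le1.
\end{equation}

\begin{Lemma}\label{lem_N}
Let $v\in\mathcal C(\overline B_3)$.
\begin{enumerate}
\item[(i)] If $v\in W^{2,q}(B_3)$, then $|\{x\in B_1:\cN v(x)>t\}|\le Ct^{-q}\|v\|^q_{W^{2,q}(B_3)}$ for all $t>0$.
\item[(ii)] If $\cN v\in L^p(B_1)$, then $v\in W^{2,p}(B_1)$ and
\[
\|Dv\|_{L^p(B_1)}+\|D^2v\|_{L^p(B_1)}\le C\|\cN v\|_{L^p(B_1)}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Choose $\ell$ so that $v-\ell$ and $Dv-D\ell$ have mean zero in $B_r(x)$. The inequalities of Morrey and Poincar\'e give
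\[
E_v(x,r)^q\le\frac C{|B_r|}\int_{B_r(x)}\left(|D^2v|^q+|Dv|^q\right).
\]
Now apply the weak $(1,1)$ maximal inequality.

(ii) Let $\zeta_r$ be a standard radial mollifier supported in $B_r$, with $r\le1$, and let $v_r:=v*\zeta_r$. For every affine $\ell$ we have $v_r=\ell+(v-\ell)*\zeta_r$. Differentiating the kernel, we find
\[
|Dv_r(x)|+|D^2v_r(x)|\le CE_v(x,r)\le C\cN v(x)\qquad\mbox{for }x\in B_1.
\]
Let $r\to0$ and use weak compactness in $L^p$.
\end{proof}

\subsection{Assumptions}\label{sec_assump}

\begin{Assumption}[Ellipticity]\label{a_ell}
The eigenvalues of all the matrices $A_{\alpha,\beta}(x)$ and $\overline A_\beta(x)$ lie in $[\lambda,\Lambda]$, where $\lambda>0$.
\end{Assumption}

\begin{Assumption}[Closeness]\label{a_close}
We have $|A_{\alpha,\beta}(x)-\overline A_\beta(x)|\le\epsilon$ for all $x,\alpha,\beta$.
\end{Assumption}

\begin{Assumption}[Estimates for the Bellman equation]\label{a_w2q}
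There is $K>0$ with the following property. If $B_{2r}(x_0)\Subset B_1$ and $h\in\mathcal C(\overline B_{2r}(x_0))$ is a viscosity solution of \eqref{eq_bellman} in $B_{2r}(x_0)$, then $h\in W^{2,q}(B_r(x_0))$ and
\[
\|D^2h\|_{L^q(B_r(x_0))}\le Kr^{\frac dq-2}\|h\|_{L^\infty(B_{2r}(x_0))}.
\]
\end{Assumption}

In \cite{P} this assumption is abbreviated to $\|h\|_{W^{2,q}(B_r)}\le C$. That cannot be meant literally, since every constant solves \eqref{eq_bellman}. We have written it in the form in which it is applied in the proof of \cite[Proposition 3.2]{P}.

\begin{Assumption}[Bounded drift]\label{a_drift}
We have $\|\bb_{\alpha,\beta}\|_{L^\infty(B_1)}\le L$ for all $\alpha,\beta$.
\end{Assumption}

Set $G(M,x):=\sup_\beta\tr(\overline A_\beta(x)M)$, so that \eqref{eq_bellman} reads $G(D^2h,x)=0$. We call an operator of this form \emph{admissible} in a ball if its matrices satisfy A\ref{a_ell} and A\ref{a_w2q} with that ball in place of $B_1$. The change of variables $x=x_0+ry$ preserves admissibility, with the same constants.

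After a dilation, \eqref{eq_isaacs} will be used only through the inequality
\begin{equation}\label{eq_ineq}
|G(D^2v,x)|\le\epsilon\left(|D^2v|+|Dv|\right)+g,
\end{equation}
understood as a pair of viscosity inequalities. We always take $\epsilon\le\min\{1,\lambda/2\}$. Then, for all matrices $M$ and $X$,
\[
\mathcal M^-(M)+\epsilon|M|\le G(M+X,x)-G(X,x)\le\mathcal M^+(M)-\epsilon|M|.
\]
Suppose that $v$ satisfies \eqref{eq_ineq} and that $h\in W^{2,q}$ solves $G(D^2h,x)=0$ almost everywhere. If $\varphi$ is a test function for $v-h$, then $\varphi+h$ is one for $v$. Taking $M=D^2\varphi$ and $X=D^2h$ above, we obtain
\begin{equation}\label{eq_diff}
v-h\in S\left(g+\epsilon|D^2h|+\epsilon|Dh|\right).
\end{equation}
In particular, $v\in S(g)$.

\section{Sobolev estimates}\label{sec_sobolev}

The theorem rests on two propositions. The first takes the place of the $W^{2,\delta}$-estimate.

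\begin{Proposition}\label{prop_small}
There is a universal $C_0\ge1$ with the following property. For every $\sigma>0$ there is $\eta>0$, depending only on $\sigma$ and universal constants, such that if $w\in\mathcal C(\overline B_3)$, $w\in S(g)$ in $B_3$ and
\[
\|w\|_{L^\infty(B_3)}+\|g\|_{L^d(B_3)}\le\eta,
\]
then $|\{x\in B_1:\cN w(x)>C_0\}|\le\sigma$.
\end{Proposition}

The second transfers the exponent $q$ from the Bellman equation to \eqref{eq_ineq}, at one fixed level.

\begin{Proposition}\label{prop_level}
For every $N\ge2C_0$ there is $\epsilon>0$, depending only on $N$ and universal constants, with the following property. Let $G$ be admissible in $B_5$, and let $v\in\mathcal C(B_5)$ satisfy \eqref{eq_ineq}, with $|v|\le1$ and $[g]_{B_5}\le\epsilon$. Then
\[
|\{x\in B_1:\cN v(x)>N\}|\le CN^{-q},
\]
where $C$ is universal and, in particular, independent of $N$.
\end{Proposition}

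\subsection{Proof of Proposition \ref{prop_small}}

For $t>0$ and $x,y\in\overline B_1$, we call $x$ a \emph{$t$-contact point with vertex $y$} if $w+\frac t2|\cdot-y|^2$ attains its minimum over $\overline B_3$ at $x$. Such pairs $(x,y)$ form a compact set, so the set $\Gamma_t$ of $t$-contact points is compact. Moreover, $\Gamma_s\subset\Gamma_t$ for $s\le t$. Indeed, adding $\frac{t-s}2|\cdot-x|^2$ keeps the minimum at $x$ and moves the vertex along the segment from $y$ to $x$.

\medskip
\noindent{\bf Step 1. The excess at a contact point.}
We claim that
\begin{equation}\label{eq_contact}
E_w(x,r)\le C\left(s+[g]_{B_{2r}(x)}\right)\qquad\mbox{for }x\in\Gamma_s,\ 0<r\le1.
\end{equation}
Let $y$ be a vertex for $x$, and put $\ell(z):=w(x)+s(y-x)\cdot(z-x)$. The function
\[
w(z)-\ell(z)+\frac s2|z-x|^2=\left(w(z)+\frac s2|z-y|^2\right)-\left(w(x)+\frac s2|x-y|^2\right)
\]
is nonnegative in $B_3$, vanishes at $x$ and belongs to $S(g+Cs)$. By (T2), it is at most $Cr^2(s+[g]_{B_{2r}(x)})$ in $B_r(x)$. Since $|D\ell|\le2s$, this proves \eqref{eq_contact}.

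\medskip
\noindent{\bf Step 2. The vertices belonging to one cube.}
Let $0<s\le t$ and $\theta:=\sqrt{s/t}$. Let $Q$ be a closed cube, parallel to the axes, of side $\rho\le1/(2\sqrt d)$, and let $\widehat Q$ be the concentric ball of radius $5\sqrt d\rho$. Denote by $V_t(Q)$ the set of vertices of the $t$-contact points in $Q$. We claim that
\begin{equation}\label{eq_cube}
|V_t(Q)|\le(1+C\theta)|Q|+Cs^{-d}\int_{\widehat Q}g^d\qquad\mbox{if }Q\cap\Gamma_s\ne\emptyset.
\end{equation}

Set $a:=1+[g]_{\widehat Q}/s$. Apply \eqref{eq_contact} at a point of $Q\cap\Gamma_s$, with $r=2\sqrt d\rho$. This gives an affine $\ell$ such that $|w-\ell|\le Cas\rho^2$ at all points within distance $\rho$ of $Q$. Let $x\in Q$ be any $t$-contact point, with vertex $y$. For $|z|=\theta\rho$, minimality at $x$ gives
\[
t(y-x)\cdot z\le w(x+z)-w(x)+\frac t2|z|^2\le D\ell\cdot z+Cas\rho^2.
\]
Dividing by $t\theta\rho$ and maximizing over $z$, we get
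\[
\left|y-x-t^{-1}D\ell\right|\le Ca\theta\rho.
\]
The vector $t^{-1}D\ell$ does not depend on $x$ or $y$. Hence $V_t(Q)$ lies in a cube of side $(1+Ca\theta)\rho$. Since $\theta\le1\le a$, we have
\[
(1+Ca\theta)^d\le1+C\theta a^d\le1+C\theta+Cs^{-d}[g]_{\widehat Q}^d,
\]
and \eqref{eq_cube} follows.

\medskip
\noindent{\bf Step 3. Adding the volumes.}
Tile $\mathbb R^d$ by cubes of side $\rho$. Apply \eqref{eq_cube} to those that meet $\Gamma_s$. To those that meet $\Gamma_t$ but not $\Gamma_s$, apply it with $t$ in place of $s$. The balls $\widehat Q$ have bounded overlap. As $\rho\to0$, the total volume of the cubes meeting a compact set tends to the measure of that set. Hence the set $V_t$ of all vertices of $t$-contact points satisfies
\[
|V_t|\le(1+C\theta)|\Gamma_s|+C|\Gamma_t\setminus\Gamma_s|+C(\eta/s)^d.
\]

On the other hand, let $y\in B_1$, and let $x$ minimize $w+\frac t2|\cdot-y|^2$ over $\overline B_3$. Then $\frac t2|x-y|^2\le w(y)-w(x)\le2\eta$. Thus every $y$ with $|y|\le1-2\sqrt{\eta/t}$ belongs to $V_t$, and $|V_t|\ge|B_1|-C\sqrt{\eta/t}$. Comparing the two bounds, we obtain
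\begin{equation}\label{eq_count}
|B_1\setminus\Gamma_s|\le C\left(\sqrt{s/t}+|\Gamma_t\setminus\Gamma_s|+\sqrt{\eta/t}+(\eta/s)^d\right).
\end{equation}

\medskip
\noindent{\bf Step 4. Choice of the openings.}
Let $k\ge2$ be an integer, and take $\eta:=k^{-2k-2}$. For the $k$ pairs
\[
(s,t)=(k^{-2j-2},k^{-2j}),\qquad0\le j<k,
\]
the sets $\Gamma_t\setminus\Gamma_s$ are disjoint subsets of $\overline B_1$. One of them has measure at most $|B_1|/k$. For that pair, \eqref{eq_count} gives
\[
|B_1\setminus\Gamma_1|\le|B_1\setminus\Gamma_s|\le C/k.
\]
By \eqref{eq_HL}, we also have $|\{g^*>1\}|\le C/k$. By \eqref{eq_contact}, $\cN w$ is bounded on $\Gamma_1\cap\{g^*\le1\}$ by a universal constant $C_0\ge1$. It remains to take $k$ large in terms of $\sigma$.\qed

\subsection{Proof of Proposition \ref{prop_level}}

Let $\eta$ be given by Proposition \ref{prop_small} for $\sigma=N^{-q}$. Let $\delta\in(0,1/2)$, and let $\phi$ be the mollification of $v$ at scale $\delta$. Since $v\in S(g)$, (T2) gives
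\[
|\phi|\le1,\qquad|v-\phi|\le C\delta^\gamma,\qquad|D^2\phi|\le C\delta^{-2}\qquad\mbox{in }\overline B_4.
\]
By (T3), there is a solution $h$ of $G(D^2h,x)=0$ in $B_4$ with $h=\phi$ on $\partial B_4$. By (T1), $|h|\le1$.

For a large universal $C_1$, the functions $\psi^\pm:=\phi\pm C_1\delta^{-2}(16-|x|^2)$ satisfy $G(D^2\psi^+,x)\le-1$ and $G(D^2\psi^-,x)\ge1$. Hence $h-\psi^+$ has no interior maximum and $h-\psi^-$ has no interior minimum, so $\psi^-\le h\le\psi^+$. With $R:=4-\delta^3$ and $w:=v-h$, it follows that
\[
|w|\le C\delta^\gamma+8C_1\delta\le C\delta^\gamma\qquad\mbox{on }\partial B_R.
\]

Assumption A\ref{a_w2q}, interpolation and a finite covering give
\[
\|h\|_{W^{2,q}(B_3)}\le C,\qquad\|h\|_{W^{2,q}(B_R)}\le C_\delta,
\]
where only the second constant depends on $\delta$. By \eqref{eq_diff}, $w\in S(\widetilde g)$ in $B_R$, with $\|\widetilde g\|_{L^d(B_R)}\le C_\delta\epsilon$. Therefore (T1) yields
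\[
\|w\|_{L^\infty(B_R)}+\|\widetilde g\|_{L^d(B_R)}\le C\delta^\gamma+C_\delta\epsilon.
\]
Choose first $\delta$ and then $\epsilon$ so that the right-hand side is at most $\eta$. Since $\cN v\le\cN h+\cN w$ and $N\ge2C_0$, Lemma \ref{lem_N}(i) and Proposition \ref{prop_small} give
\[
|B_1\cap\{\cN v>N\}|\le|B_1\cap\{\cN h>N/2\}|+|B_1\cap\{\cN w>C_0\}|\le CN^{-q}.
\]
This proves the proposition.\qed

\subsection{Proof of Theorem \ref{teo_main}}

Let $N\ge2C_0$, to be fixed in Step 4, and let $\epsilon$ be given by Proposition \ref{prop_level}. The constants $C$ in Steps 2--4 do not depend on $N$ or $\epsilon$.

\medskip
\noindent{\bf Step 1. A dilation.}
By A\ref{a_close} and A\ref{a_drift}, we have $|G(D^2u,x)|\le\epsilon|D^2u|+L|Du|+|f|$ in the viscosity sense. Suppose $B_{3r_0}(x_0)\Subset B_1$ and $Lr_0\le\epsilon$. Then $y\mapsto u(x_0+r_0y)$ is continuous in $\overline B_3$ and satisfies \eqref{eq_ineq} in $B_3$, with an admissible operator and $g(y)=r_0^2|f(x_0+r_0y)|$. We call this function $u$ again. We will prove that, for a suitable universal $N$,
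\begin{equation}\label{eq_goal}
\|\cN u\|_{L^p(B_1)}\le C\left(\|u\|_{L^\infty(B_3)}+\|g\|_{L^p(B_3)}\right).
\end{equation}
By Lemma \ref{lem_N}(ii), this bounds the original solution in $W^{2,p}(B_{r_0}(x_0))$. Since $x_0$ is arbitrary, the solution is in $W^{2,p}_{loc}(B_1)$. The estimate in the theorem follows by covering $B_{1/2}$ with balls of radius $r_0=\min\{1/7,\epsilon/(1+L)\}$.

\medskip
\noindent{\bf Step 2. Stopping radii.}
For $x\in B_1$ and $0<r\le2$, set
\[
\Phi(x,r):=E_u(x,r)+\epsilon^{-1}[g]_{B_r(x)},\qquad U_t:=\{x\in B_1:\cN u(x)>t\}.
\]
For $r\ge1/25$ we have
\[
\Phi(x,r)\le t_0:=C\left(\|u\|_{L^\infty(B_3)}+\epsilon^{-1}\|g\|_{L^p(B_3)}\right).
\]
Fix $t>t_0$ and $x\in U_t$. The set of radii with $\Phi(x,r)>t$ is a nonempty subset of $(0,1/25)$. Pick $r_x$ in this set, larger than half its supremum. Then
\begin{equation}\label{eq_stop}
\Phi(x,r_x)>t,\qquad\Phi(x,r)\le t\quad\mbox{for }2r_x\le r\le2.
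\end{equation}
For $z\in B_{r_x}(x)\cap B_1$, the inclusion $B_{r_x}(x)\subset B_{2r_x}(z)$ and \eqref{eq_double} give $t<4\Phi(z,2r_x)\le4\cN u(z)+4\epsilon^{-1}g^*(z)$. Hence
\begin{equation}\label{eq_inside}
B_{r_x}(x)\cap B_1\subset U_{t/8}\cup\{g^*>\epsilon t/8\}.
\end{equation}

\medskip
\noindent{\bf Step 3. The estimate in one ball.}
Put $r:=5r_x\le1/5$. We claim that
\begin{equation}\label{eq_ball}
|U_{26Nt}\cap B_r(x)|\le CN^{-q}r^d.
\end{equation}
By \eqref{eq_stop}, $\Phi(x,5r)\le t$. Thus $[g]_{B_{5r}(x)}\le\epsilon t$, and there is an affine $\ell$ with $|D\ell|\le t$ and $|u-\ell|\le25tr^2$ in $B_{5r}(x)$. Define
\[
v(y):=\frac{(u-\ell)(x+ry)}{25tr^2},\qquad\overline g(y):=\frac{g(x+ry)+\epsilon|D\ell|}{25t}.
\]
Then $|v|\le1$ in $B_5$ and $[\overline g]_{B_5}\le\epsilon$. Since $r\le1$, the function $v$ satisfies \eqref{eq_ineq} in $B_5$, with the admissible operator $G(M,x+ry)$ and the source $\overline g$. By Proposition \ref{prop_level}, $\cN v\le N$ in $B_1$ outside a set of measure at most $CN^{-q}$.

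Let $y\in B_1$ satisfy $\cN v(y)\le N$, and suppose $z:=x+ry\in B_1$. For $0<s\le r$, scaling back gives
\[
E_u(z,s)\le25t\,E_v(y,s/r)+|D\ell|\le26Nt.
\]
For $r\le s\le1$, \eqref{eq_double} and \eqref{eq_stop} give $E_u(z,s)\le4E_u(x,2s)\le4t$. Hence $z\notin U_{26Nt}$, which proves \eqref{eq_ball}.

\medskip
\noindent{\bf Step 4. Covering and integration.}
By Vitali's lemma, there are countably many points $x_j\in U_t$, with radii $r_j:=r_{x_j}$, such that the balls $B_{r_j}(x_j)$ are disjoint and the balls $B_{5r_j}(x_j)$ cover $U_t\supset U_{26Nt}$. Also, $|B_{r_j}(x_j)\cap B_1|\ge|B_{r_j/2}|$. Summing \eqref{eq_ball} and using \eqref{eq_inside}, we obtain
\[
|U_{26Nt}|\le CN^{-q}\left(|U_{t/8}|+|\{g^*>\epsilon t/8\}|\right)\qquad\mbox{for all }t>t_0.
\]
The quantity
\[
J(T):=\int_{B_1}\min\{\cN u,T\}^p=p\int_0^Tt^{p-1}|U_t|\,dt
\]
is finite and nondecreasing in $T$. Multiply the level-set inequality by $p(26N)^pt^{p-1}$ and integrate over $(t_0,T)$. Using \eqref{eq_HL}, we find
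\[
J(26NT)\le(26Nt_0)^p|B_1|+CN^{p-q}\left(J(T/8)+\epsilon^{-p}\|g\|^p_{L^p(B_3)}\right).
\]
Since $p<q$, we can fix a universal $N\ge2C_0$ with $CN^{p-q}\le1/2$. This also fixes $\epsilon$. We absorb the term $J(T/8)\le J(26NT)$ into the left-hand side and let $T\to\infty$. This proves \eqref{eq_goal}, and with it the theorem.\qed

\begin{Remark}\label{rem_L}
The number $\epsilon$ does not depend on $L$. The constant in the estimate must depend on $L$, also in the formulation of \cite{P}. Indeed, $u=\operatorname{sgn}(x_1)(1-e^{-L|x_1|})$ solves $\Delta u+L\operatorname{sgn}(x_1)\partial_1u=0$ and is bounded by $1$, while $\|D^2u\|_{L^p(B_{1/2})}$ grows like $L^{2-1/p}$.
\end{Remark}

\begin{Remark}\label{rem_eps}
The number $\epsilon$ must depend on $p$, as a classical type of example shows. Take $\overline A_\beta=\Id$, $A_{\alpha,\beta}=\Id+\epsilon|x|^{-2}x\otimes x$, no drift and $f=0$. Let $\mu\in(1,2)$ be the root of
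\[
\mu(\mu+d-2)+\epsilon\mu(\mu-1)=2d.
\]
Then $u=|x|^{\mu-2}x_1x_2\in W^{2,d}(B_1)$ solves \eqref{eq_isaacs}, and it belongs to $W^{2,p}(B_{1/2})$ only if $(2-\mu)p<d$. Its gradient is not log-Lipschitz at the origin, however small $\epsilon$ is. Hence the log-Lipschitz estimate stated in the arXiv version of \cite[Theorem 1.2]{P} requires more than uniform closeness of the coefficients.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione. Gradient estimates for a class of parabolic systems. \emph{Duke Math. J.} 136 (2007), 285--320.

\bibitem{Cab} X. Cabr\'e. Nondivergent elliptic equations on manifolds with nonnegative curvature. \emph{Comm. Pure Appl. Math.} 50 (1997), 623--665.

\bibitem{Caf} L. Caffarelli. Interior a priori estimates for solutions of fully nonlinear equations. \emph{Ann. of Math.} 130 (1989), 189--213.

\bibitem{CC} L. Caffarelli and X. Cabr\'e. \emph{Fully nonlinear elliptic equations}. Amer. Math. Soc. Colloq. Publ. 43, 1995.

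\bibitem{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\c ech. On viscosity solutions of fully nonlinear equations with measurable ingredients. \emph{Comm. Pure Appl. Math.} 49 (1996), 365--397.

\bibitem{CP} L. Caffarelli and I. Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{Cal} A. P. Calder\'on. Estimates for singular integral operators in terms of maximal functions. \emph{Studia Math.} 44 (1972), 563--582.

\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions and A. \'Swi\c ech. Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations. \emph{Electron. J. Differential Equations} 1999, no. 24, 1--20.

\bibitem{CKSS} M. G. Crandall, M. Kocan, P. Soravia and A. \'Swi\c ech. On the equivalence of various weak notions of solutions of elliptic PDEs with measurable ingredients. In \emph{Progress in elliptic and parabolic partial differential equations}, Pitman Res. Notes Math. Ser. 350 (1996), 136--162.

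\bibitem{DS} D. De Silva and O. Savin. Quasi-Harnack inequality. arXiv:1803.10183.

\bibitem{DVS} R. DeVore and R. Sharpley. Maximal functions measuring smoothness. \emph{Mem. Amer. Math. Soc.} 47 (1984), no. 293.

\bibitem{KS1} S. Koike and A. \'Swi\c ech. Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients. \emph{J. Math. Soc. Japan} 61 (2009), 723--755.

\bibitem{KS2} S. Koike and A. \'Swi\c ech. Local maximum principle for $L^p$-viscosity solutions of fully nonlinear elliptic PDEs with unbounded coefficients. \emph{Commun. Pure Appl. Anal.} 11 (2012), 1897--1910.

\bibitem{Kr} N. V. Krylov. \emph{Sobolev and viscosity solutions for fully nonlinear elliptic and parabolic equations}. Math. Surveys Monogr. 233, Amer. Math. Soc., 2018.

\bibitem{LZ} D. Li and K. Zhang. $W^{2,p}$ interior estimates of fully nonlinear elliptic equations. \emph{Bull. Lond. Math. Soc.} 47 (2015), 301--314. arXiv:1901.06063.

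\bibitem{Lin} F.-H. Lin. Second derivative $L^p$-estimates for elliptic equations of nondivergent type. \emph{Proc. Amer. Math. Soc.} 96 (1986), 447--451.

\bibitem{Mo} C. Mooney. A proof of the Krylov--Safonov theorem without localization. arXiv:1811.04914.

\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t. Singular solutions of Hessian fully nonlinear elliptic equations. \emph{Adv. Math.} 228 (2011), 1718--1741.

\bibitem{P} E. A. Pimentel. Regularity theory for the Isaacs equation through approximation methods. arXiv:1803.01928.

\bibitem{Sav} O. Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.

\bibitem{Sh} Z. Shen. Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators. \emph{Ann. Inst. Fourier} 55 (2005), 173--197.

\bibitem{Sw} A. \'Swi\c ech. $W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations. \emph{Adv. Differential Equations} 2 (1997), 1005--1027.

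\bibitem{Tr} N. S. Trudinger. On the twice differentiability of viscosity solutions of nonlinear elliptic equations. \emph{Bull. Austral. Math. Soc.} 39 (1989), 443--447.

\end{thebibliography}

\end{document}
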